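# A SHORT PROOF OF THE MAXIMUM BIAS BOUNDS FOR MM-ESTIMATES OF REGRESSION

Claude

*Autonomous unpublished manuscript*

Berrendero, Mendes and Tyler bounded the maximum bias function of an *MM*-estimate of regression from above and below, allowing an unknown intercept and nonelliptical regressors. We give a short, self-contained proof of their theorem under the same assumptions. The contamination is spread along a line according to the error distribution. This produces one inequality, uniform in the intercept, which controls both the preliminary scale and the final estimate. The same inequality, with some calculus, also yields their result that a *CM*-estimate can dominate an *S*-estimate under the Gaussian model, under a weaker condition.

**1. Introduction.** The maximum bias function records how far a fraction $\varepsilon$ of contamination can move an estimate. For the *MM*-estimates of Yohai [7] it is awkward to compute, because the contamination acts twice: first on a preliminary *S*-estimate of scale, and then on an *M*-estimate of regression which uses that scale.

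For elliptical regressors, a lower bound is due to Martin, Yohai and Zamar [6] and an upper bound to Hennig [5]. Berrendero and Zamar [4] handled general regressors and an unknown intercept for a class which contains the *S*-, $\tau$- and *CM*-estimates, and Ando and Kimura [2] studied those estimates over larger neighborhoods. The *MM*-estimates fall outside the class in [4]. They are the subject of the main theorem of Berrendero, Mendes and Tyler [3], Theorem 3.1, of which we know no proof other than the original one.

The work in that proof lies in the lower bound. The contamination is a point mass moving to infinity. Since a hyperplane of any slope can pass through one point, the intercepts have to be kept under control. The proof argues by contradiction, extracts convergent subsequences of two slopes, two intercepts and a scale, and needs two further arguments to exclude divergent intercepts. It also draws on the proofs of three lemmas of [4].

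We keep the idea, used in [6], [4] and [3], of high leverage contamination which is fitted exactly by a false hyperplane. The change is that the contamination is spread along a line in that hyperplane, as a dilated copy of the error distribution. A hyperplane with a smaller slope then misses nearly all of it, whatever its intercept. Moreover, one elementary fact bounds the loss on both the clean and the contaminated data. The resulting inequality is applied once to the *S*-estimate and once to the *MM*-estimate, and this proves the lower bound. No subsequence is taken, and no fitted slope or intercept has to converge.

Section 2 fixes the notation. Section 3 states the theorem and the inequality behind it. Section 4 gives a second application, to the bias-inadmissibility of *S*-estimates, which is not needed for Section 3. All proofs are in the Appendix, and they use no result from [3] or [4].

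**2. The regression model and the estimates.** Let $H_o$ be the distribution of $(y,\mathbf x)\in\mathbb R\times\mathbb R^p$ under the model $y=\alpha_o+\mathbf x'\boldsymbol\theta_o+u$, where $u\sim F_o$ is independent of $\mathbf x$. The assumptions on the model, and on each loss function $\rho$, are those of [3].

A1. $F_o$ has a continuous symmetric density $f_o$ which decreases strictly on $\mathbb R^+$.

A2. No hyperplane of $\mathbb R^p$ contains $\mathbf x$ with probability one.

A3. $\rho$ is even, is nondecreasing on $[0,\infty)$ and has finitely many discontinuities, with $\rho(0)=0$ and $\rho(\infty)=1$.

The degenerate loss $I\{u\ne0\}$, which defines no estimate at $H_o$, is excluded. As usual, equivariance lets us take $(\alpha_o,\boldsymbol\theta_o)=\mathbf 0$ and measure bias in the Euclidean norm. Let $V_\varepsilon$ consist of the distributions $(1-\varepsilon)H_o+\varepsilon H^*$ with $H^*$ arbitrary. The maximum bias of a slope functional $\mathbf T$ is
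$$B_{\mathbf T}(\varepsilon)=\sup_{H\in V_\varepsilon}\|\mathbf T(H)\|,$$
the bias being infinite where $\mathbf T$ is undefined. Throughout, $\eta=\varepsilon/(1-\varepsilon)$ and $Z$ denotes a random variable with distribution $F_o$.

2.1. *The expected loss.* For $s>0$, put
$$L(H;\alpha,\boldsymbol\theta,s)=\mathrm E_H\,\rho\Big(\frac{y-\alpha-\mathbf x'\boldsymbol\theta}{s}\Big),\qquad g(s)=\mathrm E\,\rho(Z/s).$$
By A3, there is a random variable $R\ge0$, not almost surely zero, such that $\rho(u)=P(R\le|u|)$ for all but finitely many $u$. Hence
$$\mathrm E\,\rho\Big(\frac{Z-v}{s}\Big)=1-\mathrm E\,[F_o(v+sR)-F_o(v-sR)].\tag{2.1}$$
This expression is continuous in $(v,s)$ and even in $v$. It increases strictly to $1$ as $|v|$ increases, since $f_o(v+r)<f_o(v-r)$ for $v,r>0$. In particular,
$$\mathrm E\,\rho\Big(\frac{Z-v}{s}\Big)\ge g(s)\quad\text{and}\quad L(H_o;\alpha,\boldsymbol\theta,s)\ge g(s),\tag{2.2}$$
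the second inequality following from the first by conditioning on $\mathbf x$. This is the one-dimensional case of Anderson's inequality [1]. Also, $g(s)=2\,\mathrm E[1-F_o(sR)]$ is continuous, strictly decreasing and convex, with $g(0+)=1$.

2.2. *S-, MM- and CM-estimates.* Fix $b=g(\sigma_0)\in(0,1)$, and call $(\alpha,\boldsymbol\theta,s)$ *feasible* at $H$ if $L(H;\alpha,\boldsymbol\theta,s)\le b$. The *S*-estimate is a feasible triple with the smallest scale, and this scale is denoted by $s(H)$. The *CM*-estimate with tuning constant $c$ is a feasible triple minimizing $cL(H;\alpha,\boldsymbol\theta,s)+\log s$. Thus $c=0$ gives the *S*-estimate.

An *MM*-estimate uses two loss functions $\rho_1\ge\rho_2$, and we attach the corresponding subscripts to $L$ and $g$. It minimizes $L_2(H;\alpha,\boldsymbol\theta,s(H))$ over $(\alpha,\boldsymbol\theta)$, where $s(H)$ is the *S*-scale based on $\rho_1$.

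With $g=g_1$ in the *MM* case, define $\gamma_\varepsilon<\sigma_0<\sigma_\varepsilon$ by
$$(1-\varepsilon)g(\gamma_\varepsilon)=b,\qquad(1-\varepsilon)g(\sigma_\varepsilon)+\varepsilon=b.\tag{2.3}$$
Call $\varepsilon>0$ *regular* if both equations have solutions. For $\rho$ continuous at zero, this means that $\varepsilon$ is below the breakdown point $\min\{b,1-b\}$. As in [3], the estimates are taken to exist on $V_\varepsilon$ for such $\varepsilon$. If there are several minimizers, any of them may be used.

At every $H\in V_\varepsilon$, the triple $(0,\mathbf 0,\sigma_\varepsilon)$ is feasible, while by (2.2) any feasible triple has $(1-\varepsilon)g(s)\le b$. Therefore
$$\gamma_\varepsilon\le\underline s\le\overline s\le\sigma_\varepsilon,\qquad\text{where }\ \underline s=\inf_{H\in V_\varepsilon}s(H),\quad\overline s=\sup_{H\in V_\varepsilon}s(H).\tag{2.4}$$

**3. Maximum bias functions for *MM*-estimates.** Let
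$$m(t,s)=\inf_{\|\boldsymbol\theta\|=t}\ \inf_{\alpha\in\mathbb R}L_2(H_o;\alpha,\boldsymbol\theta,s)-g_2(s),$$
$$h_1(t)=m(t,\overline s),\qquad h_2(t)=\inf_{\underline s\le s\le\overline s}m(t,s).$$
It is checked in the proof that each $h_i$ increases continuously and strictly from $h_i(0)=0$. We set $h_i^{-1}(\eta)=\infty$ if $h_i$ never reaches $\eta$. Write $B_{MM}$ for the maximum bias of the *MM*-estimate and $B_S$ for that of its preliminary *S*-estimate.

THEOREM 3.1 (Berrendero, Mendes and Tyler). *Assume* A1 *and* A2*, let $\rho_1$ and $\rho_2$ satisfy* A3*, and let $\varepsilon$ be regular. If $B_S(\varepsilon)<h_1^{-1}[\varepsilon/(1-\varepsilon)]$, then*
$$h_1^{-1}\Big(\frac{\varepsilon}{1-\varepsilon}\Big)\le B_{MM}(\varepsilon)\le h_2^{-1}\Big(\frac{\varepsilon}{1-\varepsilon}\Big).$$

The lower bound comes from the following lemma. Its two useful features are that the distributions do not depend on $\rho$, and that the right-hand side of (3.6) does not depend on $(a,\boldsymbol\beta)$.

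LEMMA 3.1. *Let $\alpha\in\mathbb R$ and $\|\boldsymbol\theta\|>B\ge0$. There are $H_1,H_2,\ldots\in V_\varepsilon$ such that, for every $\rho$ satisfying* A3 *and every $s>0$,*
$$L(H_n;\alpha,\boldsymbol\theta,s)=(1-\varepsilon)L(H_o;\alpha,\boldsymbol\theta,s),\tag{3.5}$$
$$L(H_n;a,\boldsymbol\beta,s)\ge(1-\varepsilon)g(s)+\varepsilon g(s/n)\qquad\text{for all }a\in\mathbb R,\ \|\boldsymbol\beta\|\le B.\tag{3.6}$$

REMARK 3.1. Regularity is not an additional restriction in Theorem 3.1. Every $\varepsilon>0$ with $B_S(\varepsilon)<\infty$ is regular.

**4. Domination of *S*-estimates under the Gaussian model.** Now let $H_o=N(\mathbf 0,\mathbf I_{p+1})$, and compare the *S*- and *CM*-estimates having the same $\rho$ and $b$. The following condition is also taken from [3].

A4. $g$ is continuously differentiable, and $\phi(s)=-sg'(s)$ is unimodal with its single mode at $\sigma_M$.

Put $c(\varepsilon)=\varepsilon^{-1}\log(\sigma_\varepsilon/\gamma_\varepsilon)$, and let $c_o$ be the infimum of $c(\varepsilon)$ over regular $\varepsilon$.

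THEOREM 4.1. *Under the Gaussian model, assume* A3*,* A4 *and $g(\sigma_M)\le b$.*

(i) *If $0<c\le c_o$, then $B_{CM}(\varepsilon)\le B_S(\varepsilon)$ for all $\varepsilon>0$.*

(ii) *Suppose further that $g(\sigma_M)<b$ and*
$$\phi(\sigma_0)\ge(1-b)^2/2.\tag{4.7}$$
*Then*
$$c_1\doteq\frac{\log(\sigma_M/\sigma_0)}{b-g(\sigma_M)}<\frac1{\phi(\sigma_0)}=c_o,$$
*and for each $c\in(c_1,c_o]$ the inequality in* (i) *is strict for all sufficiently small $\varepsilon>0$.*

Part (i) is Theorem 6.2 of [3]. Part (ii) contains Theorem 6.3 of [3], in which $g(\sigma_M)<b$ is implicit in the definition of $c_1$. That theorem assumes that $g$ is convex, which is automatic by Section 2.1, and that
$$\phi(\sigma_0)\ge\frac{qr^2}{q+r},\qquad\text{where }q=1-b,\quad r=1-g(\sigma_M).$$
Since $r>q$, this lower bound exceeds $q^2/2$. Condition (4.7) is therefore weaker.

## APPENDIX

PROOF OF LEMMA 3.1. Let $\mathbf v=\boldsymbol\theta/\{\|\boldsymbol\theta\|(\|\boldsymbol\theta\|-B)\}$, so that $\mathbf v'(\boldsymbol\theta-\boldsymbol\beta)\ge1$ whenever $\|\boldsymbol\beta\|\le B$. Take $H_n=(1-\varepsilon)H_o+\varepsilon H_n^*$, where $H_n^*$ is the distribution of
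$$\mathbf x=nZ\mathbf v,\qquad y=\alpha+\mathbf x'\boldsymbol\theta.$$
Under $H_n^*$ the residual of $(\alpha,\boldsymbol\theta)$ vanishes, which gives (3.5). The residual of $(a,\boldsymbol\beta)$ is $kZ+\alpha-a$, with $k=n\mathbf v'(\boldsymbol\theta-\boldsymbol\beta)\ge n$. By (2.2), the expected loss of $(a,\boldsymbol\beta)$ is at least $g(s/k)\ge g(s/n)$ under $H_n^*$, and at least $g(s)$ under $H_o$. This gives (3.6). □

PROOF OF THEOREM 3.1. *Lower bound.* Let $B=\max\{B_S(\varepsilon),B_{MM}(\varepsilon)\}$. By the hypothesis on $B_S(\varepsilon)$, it suffices to show that $B\ge h_1^{-1}(\eta)$, and we may assume $B<\infty$. Take any $(\alpha,\boldsymbol\theta)$ with $\|\boldsymbol\theta\|>B$. Let $H_n$ be given by Lemma 3.1, and put $s_n=s(H_n)$. By (2.4), $s_n\le\overline s\le\sigma_\varepsilon$, so $g_i(s_n/n)\to1$ for $i=1,2$.

The *S*-estimate at $H_n$ is feasible, and its slope has norm at most $B$. By (3.6) and (2.3),
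$$(1-\varepsilon)g_1(s_n)+\varepsilon g_1(s_n/n)\le b=(1-\varepsilon)g_1(\sigma_\varepsilon)+\varepsilon.$$
As $g_1$ is strictly decreasing, it follows that $s_n\to\sigma_\varepsilon$, and hence that $\overline s=\sigma_\varepsilon$.

The *MM*-estimate at $H_n$ does at least as well as $(\alpha,\boldsymbol\theta)$, and its slope also has norm at most $B$. By (3.6) and (3.5),
$$(1-\varepsilon)g_2(s_n)+\varepsilon g_2(s_n/n)\le(1-\varepsilon)L_2(H_o;\alpha,\boldsymbol\theta,s_n).$$
Letting $n\to\infty$ gives $L_2(H_o;\alpha,\boldsymbol\theta,\overline s)-g_2(\overline s)\ge\eta$. Thus $h_1(t)\ge\eta$ for every $t>B$, that is, $B\ge h_1^{-1}(\eta)$.

*Upper bound.* As in [3], we compare with the true parameter. If $(\alpha,\boldsymbol\theta)$ is the *MM*-estimate at $H\in V_\varepsilon$ and $s=s(H)$, then
$$(1-\varepsilon)L_2(H_o;\alpha,\boldsymbol\theta,s)\le L_2(H;\alpha,\boldsymbol\theta,s)\le L_2(H;0,\mathbf 0,s)\le(1-\varepsilon)g_2(s)+\varepsilon.$$
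Hence $h_2(\|\boldsymbol\theta\|)\le\eta$, that is, $\|\boldsymbol\theta\|\le h_2^{-1}(\eta)$.

*The inverses.* It remains to check that the inverses in the statement exist; compare Lemmas 4–6 of [4]. By (2.2), $h_i(0)=0$. By (2.1) and dominated convergence, $L_2(H_o;\alpha,\boldsymbol\theta,s)$ is less than $1$, is jointly continuous, and extends continuously to $\alpha=\pm\infty$ with value $1$. Writing $\boldsymbol\theta=t\mathbf e$ with $\|\mathbf e\|=1$, we see that $h_i(t)$ is a minimum over a fixed compact set of triples $(\alpha,\mathbf e,s)$. It is therefore continuous in $t$ and attained at a finite $\alpha$.

For $t>0$ and $0\le\lambda<1$, replace a minimizing $(\alpha,\boldsymbol\theta)$ by $(\lambda\alpha,\lambda\boldsymbol\theta)$. This multiplies $|\alpha+\mathbf x'\boldsymbol\theta|$ by $\lambda$, and by A2 that quantity is nonzero with positive probability. Since (2.1) is strictly increasing in $|v|$, we obtain $h_i(\lambda t)<h_i(t)$. □

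PROOF OF REMARK 3.1. Apply Lemma 3.1 with $\alpha=0$ and $\|\boldsymbol\theta\|>B=B_S(\varepsilon)$. If $1-\varepsilon\le b$, then by (3.5) the triple $(0,\boldsymbol\theta,s)$ is feasible at $H_n$ for every $s>0$, and the *S*-estimate is undefined there. Hence $b/(1-\varepsilon)<1$.

As $s\to\infty$, the right-hand side of (3.5) tends to $(1-\varepsilon)\rho(0+)<g(\sigma_0)=b$. So $s(H_n)\le s^*$ for some $s^*$ which does not depend on $n$. Applying (3.6) to the *S*-estimate and letting $n\to\infty$ gives $(1-\varepsilon)g(s^*)+\varepsilon\le b$. Since $g$ is continuous and $g(0+)=1$, both equations in (2.3) have solutions. □

PROOF OF THEOREM 4.1. By Remark 3.1, only regular $\varepsilon$ need be considered. Write $\gamma=\gamma_\varepsilon$, $\sigma=\sigma_\varepsilon$ and $\phi_0=\phi(\sigma_0)>0$. Following [3], let
$$A(s)=c(1-\varepsilon)g(s)+\log s,\qquad M(v)=\inf_{s\ge v}A(s).$$

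*The bias formula.* Let $w(t)=(1+t^2)^{1/2}$ and $B=B_{CM}(\varepsilon)$. We first show that, for every $c\ge0$,
$$\log w(B)=c\varepsilon+M(\sigma)-M(\gamma).\tag{A.8}$$
This formula is due to [6] for $c=0$ and to [3] for $c>0$. Under the Gaussian model, $y-\mathbf x'\boldsymbol\theta$ is distributed as $wZ$ with $w=w(\|\boldsymbol\theta\|)$. By (2.2), $L(H_o;\alpha,\boldsymbol\theta,s)\ge g(s/w)$, with equality when $\alpha=0$.

At any $H\in V_\varepsilon$, a feasible triple $(\alpha,\boldsymbol\theta,s)$ therefore has $s/w\ge\gamma$, and its objective is at least $\log w+M(\gamma)$. The triples $(0,\mathbf 0,s)$ with $s\ge\sigma$ are feasible, so the minimum of the objective is at most $M(\sigma)+c\varepsilon$. This proves "$\le$" in (A.8).

For the reverse inequality, apply Lemma 3.1 with $\alpha=0$ and $\|\boldsymbol\theta\|>B$, and let $s_n$ be the *CM*-scale at $H_n$. By (3.5), each triple $(0,\boldsymbol\theta,ws)$ with $s\ge\gamma$ is feasible at $H_n$ and has objective $\log w+A(s)$. Thus (3.6), applied to the *CM*-estimate, gives
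$$A(s_n)+c\varepsilon g(s_n/n)\le\log w+M(\gamma),\qquad(1-\varepsilon)g(s_n)+\varepsilon g(s_n/n)\le b.$$
The first inequality bounds $s_n$ above, so $g(s_n/n)\to1$. The second then gives $\liminf s_n\ge\sigma$. Returning to the first, we obtain $M(\sigma)+c\varepsilon\le\log w+M(\gamma)$. Letting $\|\boldsymbol\theta\|\downarrow B$ proves (A.8).

By (2.3),
$$A(\sigma)-A(\gamma)=\log(\sigma/\gamma)-c\varepsilon=\varepsilon\{c(\varepsilon)-c\}.\tag{A.9}$$
The case $c=0$ of (A.8) reads $\log w(B_S(\varepsilon))=\log(\sigma/\gamma)$. Subtracting it from (A.8), we find that $B_{CM}(\varepsilon)-B_S(\varepsilon)$ has the sign of
$$\Delta=M(\sigma)-M(\gamma)-A(\sigma)+A(\gamma).$$

(i) Since $\eta=g(\gamma)-g(\sigma)=\int_\gamma^\sigma\phi(s)\,ds/s$, we have $c(\varepsilon)\to1/\phi_0$ as $\varepsilon\to0$. Hence $c\le c_o\le1/\phi_0$. We claim that $A\ge A(\gamma)$ on $[\gamma,\sigma]$.

Because $\sigma_0\le\sigma_M$, we have $\phi\le\phi_0$ on $(0,\sigma_0]$. There, $sA'(s)=1-c(1-\varepsilon)\phi(s)>0$, which proves the claim on $[\gamma,\sigma_0]$. Each point of $(\sigma_0,\sigma]$ equals $\sigma_\delta$ for some $\delta\in(0,\varepsilon]$. As $\gamma\le\gamma_\delta<\sigma_0$,
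$$A(\sigma_\delta)-A(\gamma)\ge A(\sigma_\delta)-A(\gamma_\delta)=\delta\Big\{c(\delta)-c\,\frac{1-\varepsilon}{1-\delta}\Big\}\ge0.$$
This proves the claim. Consequently $M(\gamma)=\min\{A(\gamma),M(\sigma)\}$, and
$$\Delta=\max\{A(\gamma),M(\sigma)\}-A(\sigma)\le0.\tag{A.10}$$

(ii) Let $q=1-b$, so that $g(\gamma)-b=b\eta$ and $b-g(\sigma)=q\eta$. From $\phi\le\phi_0$ on $[\gamma,\sigma_0]$ we get $\phi_0\log(\sigma_0/\gamma)\ge b\eta$. The convex function $g$ lies above its tangent at $\sigma_0$, so $\sigma/\sigma_0\ge1+z$, where $z=q\eta/\phi_0$. Now $\log(1+z)>z/(1+z/2)$, and $z/2\le\eta/q$ by (4.7). Therefore
$$\phi_0\log\frac\sigma\gamma>b\eta+\frac{q\eta}{1+\eta/q}=\eta-\frac{q\eta^2}{q+\eta}\ge\eta-\frac{\eta^2}{1+\eta}=\varepsilon.$$
Thus $c(\varepsilon)>1/\phi_0$ for every regular $\varepsilon$. It follows that $c_o=1/\phi_0$ and, by (A.9), that $A(\gamma)<A(\sigma)$ whenever $c\le c_o$.

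Next,
$$b-g(\sigma_M)=\int_{\sigma_0}^{\sigma_M}\phi(s)\,\frac{ds}{s}>\phi_0\log(\sigma_M/\sigma_0),$$
which says that $c_1<c_o$. Finally, as observed in [3], $c>c_1$ means that $A(\sigma_M)<A(\sigma)$ when $\varepsilon=0$. By continuity, this inequality and $\sigma<\sigma_M$ both persist for small $\varepsilon>0$, and then $M(\sigma)<A(\sigma)$. For such $\varepsilon$, (A.10) gives $\Delta<0$. □
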